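\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Sharp bounds for swap distances]
{Sharp bounds for swap distances\\ between graphs with the same degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two simple graphs with the same degree sequence are connected by swaps of pairs of edges. The number of swaps needed is governed by the number of edge-disjoint alternating circuits in their symmetric difference. Erd\H os, Kir\'aly and Mikl\'os conjectured that a symmetric difference with $n$ vertices and $m$ edges has at least $m^2/6n^2$ such circuits, and hence that $5n^2/24$ swaps always suffice. We determine the true asymptotics. As $m/n\to\infty$ there are at least $(1/2-o(1))m^2/n^2$ circuits, and the shortest has length at most $(2+o(1))n^2/m$. Both constants are optimal. It follows that the largest swap distance on $n$ vertices is $n^2/8+O(n^{7/4})$. For $d$-regular graphs with $d<n/2$ it is $d(n-d)/2+O(d^{2-1/50})$, uniformly in $n$.
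\end{abstract}

\maketitle

\section{Introduction}

\subsection{Swaps and alternating circuits}
A \emph{swap} in a simple graph replaces two disjoint edges $ab,cd$ by two non-edges $bc,da$. It preserves all degrees. By a classical theorem, any two graphs on the same vertex set with the same degree at every vertex are connected by swaps \cite{Hav55,Hak62}. Write $\dist(G,H)$ for the least number of swaps leading from $G$ to $H$. For a graphic degree sequence $\mathbf d$, write $\diam(\mathbf d)$ for the largest distance between two of its realizations.

Color the edges of $G\setminus H$ red and those of $H\setminus G$ blue. The resulting red--blue graph $\Gamma=G\triangle H$ is \emph{balanced}: at each vertex the red degree equals the blue degree. It therefore decomposes into \emph{alternating circuits}, that is, closed trails whose colors alternate. Let $\nu(\Gamma)$ be the largest number of circuits in such a decomposition, and let $|\Gamma|$ be the number of edges. Will \cite{Wil99} proved that
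\begin{equation}\label{eq:will}
 \dist(G,H)=\tfrac12|\Gamma|-\nu(\Gamma),
\end{equation}
see also \cite{EKM13}. So two graphs are far apart when their difference is large and has few disjoint circuits.

\subsection{The extremal problem and its directed relatives}
Erd\H os, Kir\'aly and Mikl\'os \cite{EKM13} used \eqref{eq:will} to prove $\dist(G,H)\le\frac12|\Gamma|(1-\frac4{3n})$ for graphs on $n$ vertices. This saves only $O(n)$ swaps over the trivial bound. They conjectured that a balanced red--blue graph with $n$ vertices and $m\ge1$ edges has
\begin{itemize}
\item an alternating circuit of length at most $3n^2/m$, and
\item at least $m^2/6n^2$ edge-disjoint alternating circuits,
\end{itemize}
and consequently that $\dist(G,H)\le 5n^2/24$.

There are older problems of the same kind for Eulerian digraphs. Alon, McDiarmid and Molloy \cite{AMM96} showed that a $k$-regular digraph has $\Omega(k^2)$ arc-disjoint cycles and conjectured the bound $\binom{k+1}2$. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY13} proved the corresponding sharp bound for feedback arc sets. The bipartite case is tied to Brualdi's conjecture on the diameter of interchange graphs of $(0,1)$-matrices \cite{Bru80,BS02,Yus05}.

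A balanced red--blue graph can be turned into an Eulerian digraph with two copies of each vertex (Section~\ref{subsec:lift}). In that digraph every edge occupies only one of two possible positions. To obtain sharp constants we have to exploit the freedom to choose between them.

\subsection{Results}
\emph{Standing convention.} Graphs are simple. Multigraphs and digraphs may have loops and parallel edges. The letter $C$, and every implied constant, denotes an absolute constant, which may change from line to line.

\begin{mainthm}[Disjoint circuits]\label{thm:A}
Let $\Gamma$ be a balanced red--blue graph with $n$ vertices and $m$ edges, and put $k=m/n$. Then
\[
 \nu(\Gamma)\ \ge\ \tfrac12k^2-Ck^{2-1/50}.
\]
\end{mainthm}

The error term does not involve $n$, so the theorem applies to sparse graphs as well as to dense ones. For every integer $k\ge1$ there are arbitrarily large examples with $\nu\le\binom{k+1}2$. The same examples show that the constant in the next statement is optimal.

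\begin{mainthm}[Short circuits]\label{thm:B}
In the setting of Theorem~\ref{thm:A}, if $m\ge1$ then $\Gamma$ has an alternating circuit of length at most $(2+Ck^{-1/50})\,n^2/m$.
\end{mainthm}

Complementation preserves swap distances. In bounding $\diam(\mathbf d)$ we may therefore assume that the average degree is at most $(n-1)/2$.

\begin{mainthm}[Diameters]\label{thm:C}
Let $\mathbf d$ be a graphic sequence of length $n$ with average $d\le(n-1)/2$. Then
\[
 \diam(\mathbf d)\ \le\ \tfrac12d(n-d)+Cd^{2-1/50}.
\]
If $\mathbf d=(d,\dots,d)$, then also $\diam(\mathbf d)\ge\frac12d(n-d)-10d$. The maximum of $\diam(\mathbf d)$ over all graphic sequences of length $n$ is $n^2/8+O(n^{7/4})$.
\end{mainthm}

Thus the conjectured constants $3$, $1/6$, $5/24$ can be replaced asymptotically by $2$, $1/2$, $1/8$, and by nothing better. In particular, the two conjectures on circuits hold whenever $m/n$ exceeds an absolute constant, and the bound $5n^2/24$ holds for all large $n$. We do not prove the conjectured inequalities below these thresholds.

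The proof has three steps. An explicit fractional solution, rounded at random, gives Theorem~\ref{thm:A} for dense graphs. Next we transfer this estimate to any small vertex set with small boundary. Finally we show that a graph with few disjoint circuits has such a set.

\subsection{Organization}
Section~\ref{sec:recollections} collects the elementary facts and the quoted theorems that we use. Sections~\ref{sec:dense}, \ref{sec:local} and \ref{sec:partition} carry out the three steps. Section~\ref{sec:main} combines them and constructs the extremal examples.

\section{Recollections on red--blue graphs}\label{sec:recollections}

\subsection{Balanced multigraphs and shortcuts}
A red--blue multigraph is balanced if the two degrees agree at each vertex, loops counting twice. Pairing red ends with blue ends at every vertex decomposes it into alternating circuits, possibly of length two. Hence $\nu(\Gamma)$ is the largest number of edge-disjoint nonempty balanced sub-multigraphs of $\Gamma$.

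A balanced multigraph $\Gamma'$ is a \emph{shortcut} of $\Gamma$ if its edges can be represented by edge-disjoint alternating trails of $\Gamma$, where the trail of an edge has the same endpoints as that edge and begins and ends with its color. Substituting these trails preserves balance. Therefore
\begin{equation}\label{eq:shortcut}
 \nu(\Gamma')\le\nu(\Gamma).
\end{equation}

\subsection{Squares}
Consider the free abelian group on the unordered pairs $uv$ of vertices, including the pairs $vv$. Let $[\Gamma]$ be the sum of the red edges of $\Gamma$ minus the sum of its blue edges. We call $\Gamma$ \emph{reduced} if no pair carries edges of both colors. Every element of the group is the class of a unique reduced multigraph. A \emph{square} is an element $ab-bc+cd-da$, where the vertices need not be distinct.

The next lemma is the multigraph form of the argument behind \eqref{eq:will}.

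\begin{lemma}\label{lem:squares}
Let $\Gamma$ be a reduced balanced multigraph.
\begin{enumerate}
\item $[\Gamma]$ is a sum of at most $|\Gamma|/2$ squares.
\item If $[\Gamma]$ is a sum of $f$ squares, then $\nu(\Gamma)\ge|\Gamma|/2-f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Subtracting a square replaces three consecutive edges of an alternating circuit by one. So the class of a circuit of length $2\ell$ is a sum of $\ell-1$ squares.

(2) Represent the squares by $f$ edge-disjoint alternating circuits with four edges each. We obtain $\Gamma$ from their union by deleting $2f-|\Gamma|/2$ pairs of parallel edges of opposite colors. Along the way, maintain a partition into nonempty balanced parts. If the two deleted edges lie in different parts, merge these parts; the merged part remains nonempty. If they lie in the same part, that part may vanish. In either case the number of parts drops by at most one.
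\end{proof}

\subsection{Two quoted theorems}
We use the following form of the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST54}: a graph on $N$ vertices with no $K_{4,4}$ has at most $CN^{7/4}$ edges.

A \emph{fractional cycle packing} in a digraph assigns nonnegative weights to the directed cycles, with total weight at most one through each arc. We need the arc form of a theorem of Seymour, which follows from the vertex form by passing to the line digraph.

\begin{theorem}[\cite{Sey95}]\label{thm:seymour}
Let $x\ge1$. If every fractional cycle packing of a digraph has total weight at most $x$, then the digraph can be made acyclic by deleting at most $4x\ln(4x)\ln\log_2(4x)$ arcs.
\end{theorem}

\section{The dense estimate}\label{sec:dense}

\subsection{Statement}
\begin{proposition}\label{prop:dense}
Let $\Gamma$ be a reduced balanced multigraph on $N$ vertices, with at most $\mu$ edges on each pair, where $\mu\ge1$ is an integer. Let $\sigma$ be the number of pairs of distinct vertices that carry an edge. Then
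\[
 \nu(\Gamma)\ \ge\ \frac{\sigma^2}{2N^2}-C\mu N^{7/4}.
\]
\end{proposition}

Let $D$ be the symmetric matrix in which $D_{ic}$ is the coefficient of $ic$ in $[\Gamma]$ for $i\ne c$, and $D_{ii}$ is twice the coefficient of $ii$. Its row and column sums vanish. Moreover $|D_{ic}|\le2\mu$ and $\sum_{i,c}|D_{ic}|=2|\Gamma|$.

\subsection{A fractional solution}
We first explain where the bound comes from. Let $D_i$ be the $i$th row of $D$. Since the column sums vanish,
\[
 D=\frac1N\sum_{i<j}(e_i-e_j)\otimes(D_i-D_j).
\]
Since the row sums vanish, $D_i-D_j$ is a sum of $\frac12\|D_i-D_j\|_1$ vectors $e_c-e_{c'}$. Each $(e_i-e_j)\otimes(e_c-e_{c'})$ gives a square, and $D$ gives $2[\Gamma]$. So $[\Gamma]$ is a nonnegative combination of squares with total weight $\frac1{4N}\sum_{i<j}\|D_i-D_j\|_1$. For a balanced coloring of $K_N$ this weight is about $N^2/8$. Averaging over all choices of a base vertex in this way is familiar from filling inequalities \cite{Gro10,MW09}. The rest of this section turns the fractional solution into an integral one.

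\subsection{Level sets}
For a column $c$ and an integer $s$ with $-2\mu<s\le2\mu$, put
\[
 A_{cs}=\{i:D_{ic}\ge s\},\qquad \alpha_{cs}=|A_{cs}|/N.
\]
For rows $i,j$ let $w_{ij}$ be the number of pairs $(c,s)$ with $i\in A_{cs}$ and $j\notin A_{cs}$.

\begin{lemma}\label{lem:levels}
We have $w_{ij}=w_{ji}$, and
\begin{align}
 \sum_s\bigl(\mathbf 1_{i\in A_{cs}}-\alpha_{cs}\bigr)&=D_{ic},\label{eq:level}\\
 \frac N4\sum_{c,s}\alpha_{cs}(1-\alpha_{cs})&\le\frac{|\Gamma|}2-\frac{\sigma^2}{2N^2}.\label{eq:cost}
\end{align}
\end{lemma}
\begin{proof}
We have $\sum_s\mathbf 1_{i\in A_{cs}}=D_{ic}+2\mu$. Its average over $i$ is $2\mu$, which gives \eqref{eq:level}. It also shows that $w_{ij}-w_{ji}=\sum_c(D_{ic}-D_{jc})=0$.

Put $\rho_{cs}=\alpha_{cs}$ for $s\ge1$ and $\rho_{cs}=1-\alpha_{cs}$ for $s\le0$. Then $\alpha_{cs}(1-\alpha_{cs})=\rho_{cs}-\rho_{cs}^2$ and $N\sum_{c,s}\rho_{cs}=2|\Gamma|$. The number of nonzero entries of $D$ is $N\sum_c(\rho_{c0}+\rho_{c1})$, and it is at least $2\sigma$. Cauchy--Schwarz applied to these $2N$ terms gives $\sum_{c,s}\rho_{cs}^2\ge2\sigma^2/N^3$. This proves \eqref{eq:cost}.
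\end{proof}

\subsection{Proof of Proposition~\ref{prop:dense}}
\emph{Blocks.} Put $t=\lfloor\sqrt N\rfloor$. We choose $\lfloor N/t\rfloor$ disjoint sets of $t$ vertices, called blocks. For a block $I$ put
\[
 \eta_{Ics}=\bigl||A_{cs}\cap I|-\alpha_{cs}t\bigr|+\sqrt t .
\]
For uniformly random blocks, $|A_{cs}\cap I|$ has mean $\alpha_{cs}t$ and variance at most $t$. We can therefore fix the blocks so that
\begin{equation}\label{eq:eta}
 \sum_{I,c,s}\eta_{Ics}\le 8\mu N^2/\sqrt t=O(\mu N^{7/4}).
\end{equation}

\emph{Tokens.} For each cell $(i,c)$ we round the summands of \eqref{eq:level} by systematic sampling \cite{Mad49}. Let $y_s$ be their partial sums, with $y_{-2\mu}=0$. Choose $\xi$ uniformly in $[0,1)$, independently for different cells, and put
\[
 x_{ics}=\lfloor y_s+\xi\rfloor-\lfloor y_{s-1}+\xi\rfloor .
\]
Then $\sum_sx_{ics}=D_{ic}$. If $i\in A_{cs}$, then $x_{ics}$ is $1$ with probability $1-\alpha_{cs}$ and $0$ otherwise. If $i\notin A_{cs}$, then it is $-1$ with probability $\alpha_{cs}$ and $0$ otherwise.

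For each pair of distinct vertices $i,c$, an independent fair coin makes exactly one of the cells $(i,c)$, $(c,i)$ \emph{active}. A \emph{token} is a triple $(i,c,s)$ with $(i,c)$ active and $x_{ics}\ne0$. Its \emph{value} is $x_{ics}\cdot ic$. The values of all tokens add up to $[\Gamma]$ with its loops omitted. The number $T$ of tokens satisfies
\begin{equation}\label{eq:T}
 \E T\le N\sum_{c,s}\alpha_{cs}(1-\alpha_{cs}).
\end{equation}

\emph{Matching tokens in a column.} Fix a block $I$, a column $c\notin I$ and a level $s$. Write $\alpha=\alpha_{cs}$, $\eta=\eta_{Ics}$, $a=|A_{cs}\cap I|$ and $a'=t-a$. Consider the tokens $(i,c,s)$ with $i\in I$. The numbers $X_+$, $X_-$ of positive and negative ones are binomial, with parameters $(a,(1-\alpha)/2)$ and $(a',\alpha/2)$. Both means differ from $aa'/2t$ by at most $|a-\alpha t|$, and both variances are at most $t$. Hence
\[
 \E\,\bigl|X_\pm-aa'/2t\bigr|\le\eta .
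\]
Choose a uniformly random maximum matching between the positive and the negative tokens, independently for different $(I,c,s)$. The expected number of unmatched tokens is $\E|X_+-X_-|\le2\eta$. The expected size of the matching is within $2\eta$ of $aa'/2t$. By symmetry, the $aa'$ pairs of rows in $(I\cap A_{cs})\times(I\setminus A_{cs})$ are all matched with the same probability. So the deviations of these probabilities from $1/2t$ add up to at most $2\eta$.

\emph{Matching pairs of rows.} For distinct $i,j\in I$, let $Z_{ij}$ count the $(c,s)$ at which a positive token in row $i$ is matched to a negative token in row $j$. The columns $c\in I$ contribute $O(\mu t^3)$ to $\sum_{i,j\in I}w_{ij}$. The previous paragraph therefore gives
\[
 \sum_{i,j\in I}\Bigl|\E Z_{ij}-\frac{w_{ij}}{2t}\Bigr|\le2\sum_{c,s}\eta_{Ics}+O(\mu t^2).
\]
The cells $(i,c)$ with $i\in I$ and $c\notin I$ correspond to distinct unordered pairs. So different columns contribute independently to $Z_{ij}$. Each contributes at most $4\mu$, whence $\operatorname{Var}Z_{ij}\le4\mu\,\E Z_{ij}$. Since $\sum_{i,j\in I}Z_{ij}\le4\mu tN$, Cauchy--Schwarz gives
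\[
 \sum_{i,j\in I}\E\,|Z_{ij}-\E Z_{ij}|\le4\mu t\sqrt{tN}.
\]
Now sum over the blocks, and use \eqref{eq:eta} and $w_{ij}=w_{ji}$. We obtain
\begin{equation}\label{eq:Z}
 \E\sum_I\sum_{i,j\in I}|Z_{ij}-Z_{ji}|=O(\mu N^{7/4}).
\end{equation}

\emph{Forming squares.} A matched pair counted by $Z_{ij}$ has value $ic-jc$, and one counted by $Z_{ji}$ has value $jc'-ic'$. Together they form a square. For each $\{i,j\}$ in a block, form $\min(Z_{ij},Z_{ji})$ squares from disjoint sets of tokens. This produces at most $T/4$ squares.

Let $L$ be the number of unused tokens. There are $O(\mu tN)$ tokens whose row lies in no block, or whose row and column lie in the same block. Together with \eqref{eq:eta} and \eqref{eq:Z}, this gives $\E L=O(\mu N^{7/4})$.

Subtracting our squares from $[\Gamma]$ leaves the class of a reduced balanced multigraph with at most $L+\mu N$ edges, the second term accounting for loops. By Lemma~\ref{lem:squares}(1), $[\Gamma]$ is a sum of at most $T/4+(L+\mu N)/2$ squares. By Lemma~\ref{lem:squares}(2),
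\[
 \nu(\Gamma)\ge\tfrac12|\Gamma|-\tfrac14T-\tfrac12(L+\mu N)
\]
for every outcome. Take expectations and apply \eqref{eq:T} and \eqref{eq:cost}. \qed

\section{Localization}\label{sec:local}

\subsection{Statement}
For a vertex set $U$, let $e(U)$ be the number of edges with both ends in $U$ and $b(U)$ the number with exactly one end in $U$. Write $x_+=\max(x,0)$.

\begin{proposition}\label{prop:local}
Let $\Gamma$ be a balanced red--blue graph and let $U$ be a set of $N\ge1$ vertices. Then
\[
 \nu(\Gamma)\ \ge\ \frac{\bigl(e(U)-6b(U)\bigr)_+^2}{2N^2}-CN^{15/8}.
\]
\end{proposition}

The subgraph induced on $U$ may contain no alternating circuit at all. We will construct a shortcut of $\Gamma$ on $U$ that keeps most of this subgraph and has small multiplicities.

\subsection{Proof of Proposition~\ref{prop:local}}
\emph{Bounding the degrees.} We may assume $e(U)>6b(U)$. Replacing $U$ by a subset that maximizes $e-6b$ can only strengthen the assertion. Suppose that $u\in U$ then has $r$ neighbors in $U$ and $r'$ outside. Deleting $u$ from $U$ changes $e-6b$ by $6r'-7r$, so $r'\le7r/6$. Hence every vertex of $U$ has degree at most $3N$. Write $e=e(U)$ and $b=b(U)$.

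\emph{Removing the outside.} Decompose $\Gamma$ into alternating circuits. In each circuit keep the red edges with both ends in $U$, and discard the circuit if there are none. Between two cyclically consecutive kept edges lies an alternating trail that begins and ends in blue. Replace it by one blue edge. The result is a balanced shortcut of $\Gamma$ on $U$, with degrees at most $3N$.

Call an edge of a shortcut \emph{old} if its trail has length one, and \emph{new} otherwise. The trail of each new edge contains an edge with exactly one end in $U$. So there are at most $b$ new edges. A blue edge inside $U$ survives as an old edge unless one of its two neighbors in its circuit leaves $U$. So there are at least $e-b$ old edges. Each pair of vertices carries at most one old edge.

\emph{Reducing the multiplicities.} Put $\mu=\lceil N^{1/8}\rceil$. Call a pair \emph{full} if it carries at least $\mu$ edges. A vertex belongs to at most $3N/\mu$ full pairs. Define the \emph{excess} as the sum over all pairs of $(\text{number of edges}-\mu)_+$. It is initially at most $b$.

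While the excess is positive, choose a new edge $uv$ on a pair carrying more than $\mu$ edges. By symmetry of the colors, say it is red. Choose a blue edge $vw$. If $w=u$, the two edges form a circuit, and we delete them. Otherwise balance at $w$ provides a red edge $wx$ other than the chosen edge $uv$. Call such edges \emph{candidates}. We replace the three edges $uv,vw,wx$ by a new red edge $ux$, choosing the candidate by the first applicable rule.
\begin{enumerate}
\item If some candidate is new, choose it.
\item If some candidate $wx$ is such that $ux$ is not full, choose it.
\item Choose any candidate.
\end{enumerate}
Each step produces a balanced shortcut. No step increases a degree, the excess, or the number of new edges.

A deletion or a step of type (1) decreases the number of new edges, so there are at most $b$ of these. A step of type (2) decreases the excess, so there are at most $b$ of these as well. In a step of type (3), all candidates are old. They therefore lead to distinct vertices $x$, and $ux$ is full for each of them. So the red degree of $w$ is at most $3N/\mu+1$, and the step decreases it. Since red and blue degrees agree, each vertex plays the role of $w$ in at most $3N/\mu+1\le 4N/\mu$ such steps. The process thus stops after at most $2b+4N^2/\mu$ steps, each of which destroys at most two old edges.

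\emph{Conclusion.} Every pair now carries at most $\mu$ edges. The number of pairs that carry an old edge and no new edge is at least
\[
 (e-b)-2(2b+4N^2/\mu)-b=e-6b-8N^2/\mu .
\]
Delete parallel edges of opposite colors in pairs, obtaining a reduced shortcut $\Gamma'$. The pairs just counted are unaffected. By \eqref{eq:shortcut} and Proposition~\ref{prop:dense},
\[
 \nu(\Gamma)\ge\nu(\Gamma')\ge\frac{(e-6b-8N^2/\mu)_+^2}{2N^2}-C\mu N^{7/4}.
\]
Since $e\le N^2/2$, omitting the term $8N^2/\mu$ changes the fraction by at most $4N^2/\mu$. Both errors are $O(N^{15/8})$. \qed

\section{Partition into small sets}\label{sec:partition}

\subsection{Statement}
\begin{proposition}\label{prop:partition}
Let $\Gamma$ be a balanced red--blue graph with $n$ vertices and $m=kn$ edges. Suppose that $k\ge1$ and $\nu(\Gamma)\le k^2$. Then the vertices can be partitioned into sets of size at most $2k^{21/20}$ so that at most $Cmk^{-1/50}$ edges join different sets.
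\end{proposition}

We first treat Eulerian digraphs, by recursive bisection as in \cite{LT80}. Throughout this section $\theta=0.501$.

\subsection{Eulerian digraphs}
A digraph is Eulerian if indegree equals outdegree at each vertex. It need not be connected.

\begin{lemma}\label{lem:digraph}
Let $q,K\ge1$. Let $S$ be an Eulerian digraph with $N$ vertices, $M$ arcs, and no more than $q$ arc-disjoint directed cycles. Then its vertices can be partitioned into sets of size at most $2K$ so that at most $C\sqrt q\,M^\theta(N/K)^{1-\theta}$ arcs join different sets.
\end{lemma}
\begin{proof}
We first split $S$ into two halves joined by at most $C\sqrt q\,M^\theta$ arcs. For this we may assume $1\le q\le M$. Put $x=\sqrt{qM}$. A maximal family of arc-disjoint cycles of length at most $\sqrt{M/q}$ uses at most $x$ arcs. After deleting these arcs, every cycle has length greater than $\sqrt{M/q}$. Hence every fractional cycle packing of the remainder has weight at most $x$.

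By Theorem~\ref{thm:seymour}, $S$ becomes acyclic after deleting at most $Cx\ln^2(4M)\le C\sqrt q\,M^\theta$ arcs. Order the vertices so that only deleted arcs point backwards, and cut the order in the middle. Since $S$ is Eulerian, equally many arcs cross the cut in the two directions. This gives the required bisection.

Next decompose $S$ into directed cycles. For each half, replace every path along which a cycle leaves that half and first returns by a single arc, and discard the cycles that miss the half. We obtain an Eulerian digraph on each half. It contains all arcs of $S$ inside that half and has at most $q$ arc-disjoint cycles. Outdegrees are unchanged, so the two digraphs have $M$ arcs in total.

Iterate, performing round $\ell=0,1,\dots$ as long as $2^\ell<N/K$. The final sets have at most $\lceil K\rceil\le2K$ vertices. In round $\ell$ we bisect $2^\ell$ digraphs with $M$ arcs in total. By concavity, this cuts at most $C\sqrt q\,M^\theta2^{\ell(1-\theta)}$ arcs. Summing the geometric series proves the lemma.
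\end{proof}

\subsection{Lifting to a digraph}\label{subsec:lift}
Choose an Eulerian orientation of the underlying graph of $\Gamma$, ignoring colors. Define a digraph $S$ with two vertices $v^+,v^-$ for each vertex $v$ of $\Gamma$. A red edge oriented from $u$ to $v$ gives the arc $u^+\to v^-$. A blue one gives the arc $u^-\to v^+$. We call $S$ the \emph{lift} of the orientation.

\begin{lemma}\label{lem:lift}
The lift is Eulerian and has at most $\nu(\Gamma)$ arc-disjoint directed cycles.
\end{lemma}
\begin{proof}
The outdegree of $v$ and its blue degree are both half of its degree. Subtracting the number of outgoing blue edges from both, we see that $v$ has as many outgoing red edges as incoming blue edges. This is balance at $v^+$. The argument for $v^-$ is symmetric. A directed cycle of $S$ alternates between the two signs, so its arcs form an alternating circuit of $\Gamma$.
\end{proof}

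A partition of $S$ may separate $v^+$ from $v^-$, so it does not directly give a partition of $\Gamma$. We apply Lemma~\ref{lem:digraph} twice. The first application is used to choose the orientation for the second.

\subsection{Proof of Proposition~\ref{prop:partition}}
Put $K=k^{21/20}$. By Lemmas~\ref{lem:digraph} and \ref{lem:lift}, every lift has a partition into sets of size at most $2K$ that cuts at most
\begin{equation}\label{eq:cut}
 Ck\,(kn)^\theta(2n/K)^{1-\theta}\le Cm\,k^\theta K^{\theta-1}\le Cmk^{-1/50}
\end{equation}
arcs. The last step uses $0.501-1.05\cdot0.499<-1/50$.

\emph{The first lift.} Take any Eulerian orientation, and such a partition of its lift. The arcs inside a part $P$ come from a subgraph of $\Gamma$ with at most $|P|$ vertices. Remove monochromatic copies of $K_{4,4}$ from this subgraph for as long as possible. At most $C|P|^{7/4}$ edges remain, and
\[
 \sum_P|P|^{7/4}\le CnK^{3/4}\le Cmk^{-1/5}.
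\]
So $\Gamma$ contains a family $\mathcal F$ of edge-disjoint monochromatic copies of $K_{4,4}$ that covers all but $Cmk^{-1/50}$ edges.

\emph{The second lift.} Split each member of $\mathcal F$, with sides $X$ and $Y$, into two Hamilton cycles. Orient all edges of the first cycle from $X$ to $Y$, and all edges of the second from $Y$ to $X$. This orientation of $K_{4,4}$ is Eulerian. The edges not covered by $\mathcal F$ form a graph with even degrees, and we give it any Eulerian orientation. Take a partition of the new lift satisfying \eqref{eq:cut}.

Label each vertex $v$ of $\Gamma$ by the \emph{unordered} pair formed by the parts containing $v^+$ and $v^-$. Partition the vertices of $\Gamma$ by their labels. A vertex with label $\{P,P'\}$ has a copy in $P$, so each class has at most $2K$ vertices.

Consider a member of $\mathcal F$ none of whose sixteen arcs is cut. Its two Hamilton cycles lift to weakly connected digraphs, one on $X^+\cup Y^-$ and the other on $X^-\cup Y^+$. Each of these two sets lies in a single part. Hence all eight vertices have the same label. An edge joining different labels is therefore either not covered by $\mathcal F$, or belongs to a member of $\mathcal F$ with a cut arc. There are at most $Cmk^{-1/50}$ such edges. \qed

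\section{The main theorems and their sharpness}\label{sec:main}

\subsection{Proof of Theorems~\ref{thm:A} and \ref{thm:B}}
For Theorem~\ref{thm:A} we may assume $k\ge1$ and $\nu(\Gamma)\le k^2$. Take the partition of Proposition~\ref{prop:partition}, and let $B$ be the number of edges joining different sets. Summing over the sets $U$ gives
\[
 \sum_U\bigl(e(U)-6b(U)\bigr)=m-13B,\qquad \sum_U|U|=n .
\]
So some $U$ satisfies
\[
 \frac{e(U)-6b(U)}{|U|}\ge k-\frac{13B}n\ge k-Ck^{1-1/50}.
\]
Also $|U|^{15/8}\le Ck^{2-1/32}$. Proposition~\ref{prop:local} now gives $\nu(\Gamma)\ge\frac12k^2-Ck^{2-1/50}$.

For Theorem~\ref{thm:B}, a largest decomposition contains a circuit of length at most
\[
 \frac m{\nu(\Gamma)}=\frac{k^2}{\nu(\Gamma)}\cdot\frac{n^2}m .
\]
If $k$ exceeds a suitable absolute constant, apply Theorem~\ref{thm:A}. Otherwise use $\nu(\Gamma)\ge1$ and enlarge $C$. \qed

\subsection{Sharpness of Theorems~\ref{thm:A} and \ref{thm:B}}
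Let $k\ge1$ and $\ell\ge2$ be integers, and take disjoint sets $V_1,\dots,V_\ell$ of size $k+1$. Let $F_0$ and $F_\ell$ be the complete graphs on $V_1$ and $V_\ell$. For $0<i<\ell$ let $F_i$ be the complete bipartite graph between $V_i$ and $V_{i+1}$, minus a perfect matching. Color $F_i$ red for even $i$ and blue for odd $i$. Every vertex has $k$ edges of each color, so $n=\ell(k+1)$ and $m=kn$.

An alternating trail can change direction only by using an edge of $F_0$ or $F_\ell$. Hence every alternating circuit runs from $V_1$ to $V_\ell$ and back. Its length is at least
\[
 2\ell=\frac{2k}{k+1}\cdot\frac{n^2}m,
\]
and therefore $\nu\le m/2\ell=\binom{k+1}2$.

\subsection{Regular graphs that are far apart}
The following construction is an undirected counterpart of the circulant examples in \cite{AMM96,HMSSY13}.

\begin{lemma}\label{lem:regular}
Let $1\le d\le(n-1)/2$ be an integer with $nd$ even. There are $d$-regular graphs $G,H$ on $n$ vertices with $\dist(G,H)\ge\frac12d(n-d)-10d$.
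\end{lemma}
\begin{proof}
On $\Z/n\Z$, let $G_0$ join distinct $u,v$ when $u+v\in\{1,\dots,d\}$, and let $H_0$ join them when $u+v\in\{1-d,\dots,0\}$. These graphs are edge-disjoint. Color $G_0$ red and $H_0$ blue. Give an edge with sum $r\in\{1-d,\dots,d\}$ the weight $|r-\frac12|$. At most $n/2$ edges have a given sum, so the total weight is at most $nd^2/2$.

The weight of an alternating circuit is $\sum_{\mathrm{red}}r-\sum_{\mathrm{blue}}r$. This number is positive. It is divisible by $n$, because the contributions of the vertices cancel. So there are at most $d^2/2$ edge-disjoint alternating circuits.

In each of $G_0$ and $H_0$, all degrees equal $d$, except that an even number, at most $2d$, of \emph{deficient} vertices have degree $d-1$. We repair them two at a time. If two deficient vertices are non-adjacent, join them. Otherwise take two deficient vertices $u,v$ and a non-neighbor $x\ne u$ of $u$. Then $x$ has degree $d$. The closed neighborhood of $v$ has $d$ elements, one of which is $u$. So $x$ has a neighbor $y$ outside it. Replace $xy$ by $ux$ and $vy$.

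In this way we obtain $d$-regular graphs $G$ and $H$, changing at most $3d$ edges in each. All but at most $6d$ edges of $\Gamma=G\triangle H$ are red edges of $G_0$ or blue edges of $H_0$. Hence $\nu(\Gamma)\le d^2/2+6d$. Also $|\Gamma|\ge(nd-2d)-6d$. The claim follows from \eqref{eq:will}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Let $G,H$ realize $\mathbf d$, and write $|G\triangle H|=kn$. Then $k\le d<n/2$. By \eqref{eq:will} and Theorem~\ref{thm:A},
\[
 \dist(G,H)\le\tfrac12k(n-k)+Ck^{2-1/50}\le\tfrac12d(n-d)+Cd^{2-1/50}.
\]
The lower bound for regular sequences is Lemma~\ref{lem:regular}.

Using Proposition~\ref{prop:dense} with $\mu=1$ in place of Theorem~\ref{thm:A}, we get
\[
 \dist(G,H)\le\tfrac12k(n-k)+Cn^{7/4}\le n^2/8+Cn^{7/4}
\]
for every degree sequence of length $n$. In the other direction, Lemma~\ref{lem:regular} with the largest even $d\le(n-1)/2$ gives a distance of at least $n^2/8-O(n)$. \qed

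\medskip
In both of our constructions the deviation from the main term is at most linear. We do not know whether this is the true order of the error.

\begin{question}
Does every balanced red--blue graph with $n$ vertices and $kn$ edges have at least $k^2/2-O(k)$ edge-disjoint alternating circuits?
\end{question}

\end{document}
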